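\documentclass[10pt,aps,prx,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title{Polychromatic synchronized chaos without phase slips in coupled Duffing nanoresonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaotic signals can remain synchronized even when they are carried by different frequencies. Two normal modes of coupled nanomembranes have been observed to do so in amplitude, but their relative phase slips at irregular times. Here we prove that the slips can be removed for any number of modes, whatever the mismatch of their dampings and nonlinear coefficients. The drive consists of one tone per mode, applied to a single resonator under a common sinusoidal modulation. An explicit rule places the tones at a collective edge of bistability, where the cross-Kerr couplings act as stiff springs between the mode amplitudes. When the ratio $\delta$ of the modulation frequency to the Kerr shift is small, a strange attractor exists for a set of modulation depths of positive measure. On it no phase slip ever occurs, and all carriers reproduce the same two chaotic quadratures, with relative errors of order $\delta^2$ and $\delta$. At high quality factor the result extends to the unaveraged equations of motion. We also give the necessary and sufficient condition for the synchronization to be exact, and a criterion for it to hold from every initial state. These results, which are entirely analytical, provide a design rule for multispectral sources of chaos.
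\end{abstract}

\maketitle

\section{INTRODUCTION}

Interacting oscillators tend to adjust their rhythms \cite{PRK}, and they can do so even when their motion is chaotic \cite{Pecora}. The adjustment comes in several degrees. In complete synchronization the signals coincide. In phase synchronization their phase difference stays bounded \cite{Rosenblum}. In imperfect phase synchronization the locking is interrupted by slips of $2\pi$ \cite{Park}. The distinction matters whenever two receivers must extract the same information from a chaotic source, since each slip is an event on which they disagree.

Micro- and nanomechanical resonators are convenient sources of this kind. Modulating a near-resonant drive makes the envelope of a Duffing mode chaotic \cite{Miles,Houri,Defoort}. The effect has been used to generate random numbers \cite{Defoort,MadiotRNG}, and chaos has recently been explored in parametrically driven devices \cite{Shachar,Dumont}. In pairs of resonators it has been observed \cite{Karabalin} and analyzed with the Melnikov method \cite{Kenig}. Less is known about its synchronization across carriers. For optical modes sharing a mechanical resonator, Yang \textit{et al.} \cite{Yang} found complete synchronization of identical weakly driven modes, and locking of the phases of nonidentical modes at a fixed ratio with unrelated amplitudes. The closest work is that of Madiot \textit{et al.} \cite{Madiot}, who drove both normal modes of two nonidentical membranes. They measured correlated chaotic amplitudes together with imperfect phase synchronization. They also noted that a numerical adjustment of the two drive frequencies can suppress the slips, without giving a condition for it. To our knowledge, no rule for such an adjustment, no proof, and no extension to more carriers is available.

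Here we give the rule and the proof for an arbitrary number of mismatched modes. The new ingredient is an operating point at which the mode amplitudes behave as masses joined by springs, so that their only soft motion is the synchronized one. We combine it with known ideas: the soft mode of an underdamped oscillator near a saddle-node bifurcation \cite{Dykman}, synchronization by strong coupling \cite{Hale}, and the birth of strange attractors near homoclinic tangencies \cite{PalisTakens,MoraViana,WY01,WY08}.

The array and its drive are described in Sec.~\ref{sec:model}. The spring network is identified in Sec.~\ref{sec:lin} and reduced to a single forced oscillator in Sec.~\ref{sec:nl}. The main result, synchronized chaos without slips, is stated in Sec.~\ref{sec:main}. In Sec.~\ref{sec:exact} we determine when the synchronization can be made exact, and Sec.~\ref{sec:end} concludes. The proofs are given in the appendices.

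\section{RESONATOR ARRAY AND DRIVING SCHEME}\label{sec:model}

We consider $N\ge2$ Duffing resonators with dampings $\Gamma_n>0$, nonlinearities $\beta_n>0$ and a symmetric positive definite stiffness matrix $M$:
\begin{equation}\label{newton}
\ddot x_n+\Gamma_n\dot x_n+\sum_l M_{nl}x_l+\beta_nx_n^3=\mathcal F_n(t).
\end{equation}
The force vanishes except on one resonator, labeled B, where
\begin{align*}
\mathcal F_B(t)&=m(t)\sum_{j=1}^N \mathcal A_j\cos(\omega_j^dt+\chi_j),\\
m(t)&=1+h\cos\omega_pt .
\end{align*}
For $N=2$ this is the model of Ref.~\cite{Madiot}, in which $h=V_p/V_{dc}$.

Let $\omega_j^2$ be the eigenvalues of $M$ and $e_{nj}$ its orthonormal eigenvectors. We make two generic assumptions. First, every mode can be driven: $e_{Bj}\neq0$. Second, there is no internal resonance: a combination $\omega_j\pm\omega_k\pm\omega_l\pm\omega_m$ vanishes only if its terms cancel in pairs.

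With $y_j=\sum_ne_{nj}x_n$, the amplitude $R_j$ and phase $\theta_j$ of carrier $j$ are defined by
\begin{equation}\label{defa}
a_j=R_je^{i\theta_j}=\big(y_j+i\dot y_j/\omega_j^d\big)e^{i\omega_j^dt}.
\end{equation}
Keeping the resonant terms of Eq.~\eqref{newton} gives the envelope equations
\begin{equation}\label{env}
\dot a_j=-\Big[\gamma_j+i\Delta_j+i\sum_kK_{jk}|a_k|^2\Big]a_j+F_jm(t).
\end{equation}
Here $\gamma_j=\frac12\sum_n\Gamma_ne_{nj}^2$, $\Delta_j=\omega_j-\omega_j^d$ and $F_j=ie_{Bj}\mathcal A_je^{-i\chi_j}/2\omega_j\ne0$. The self- and cross-Kerr coefficients are
\begin{equation*}
K_{jj}=\frac{3}{8\omega_j}\sum_n\beta_ne_{nj}^4,\qquad
K_{jk}=\frac{3}{4\omega_j}\sum_n\beta_ne_{nj}^2e_{nk}^2 .
\end{equation*}
Our analysis of Eq.~\eqref{env} uses only three properties: $\gamma_j>0$, $K_{jk}>0$, and the symmetry of $\omega_jK_{jk}$. We write $\gamma_0=\min_j\gamma_j$. The nonresonant terms are restored in Appendix~\ref{app:newton}.

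\section{MODES DRIVEN AT A COMMON BISTABILITY EDGE}

\subsection{Linear Regime}\label{sec:lin}

Choose any target powers $\rho_j>0$. They produce the Kerr shifts $S_j$ and the effective detunings $D_j$,
\begin{equation*}
S_j=\sum_kK_{jk}\rho_k,\qquad D_j=\Delta_j+S_j .
\end{equation*}
The forces $F_j=(\gamma_j+iD_j)\sqrt{\rho_j}$ make $a_j=\sqrt{\rho_j}$ stationary at $h=0$. Setting $a_j=\sqrt{\rho_j}(1+u_j)$ turns Eq.~\eqref{env} into
\begin{align}
\dot u_j&=-(\gamma_j+iD_j)(u_j-h\cos\omega_pt)-i\varpi_j(1+u_j),\nonumber\\
\varpi_j&=\sum_kK_{jk}\rho_k\big(2\,\mathrm{Re}\,u_k+|u_k|^2\big).\label{ueq}
\end{align}

Now take $D_j=-2S_j$ for every mode. For a single weakly damped mode this is the low-frequency edge of the bistable range. Linearizing Eq.~\eqref{ueq} at $h=0$ and eliminating $\mathrm{Im}\,u_j$, we find for $u_j'=\mathrm{Re}\,u_j$
\begin{equation}\label{springs}
\Big(\frac{d}{dt}+\gamma_j\Big)^2u_j'=-4S_j\sum_kK_{jk}\rho_k\,(u_j'-u_k').
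\end{equation}
Only differences appear on the right. The relative amplitudes thus move like damped masses joined by springs, with stiffnesses set by the cross-Kerr coefficients.

The masses are $\mu_j\propto\omega_j\rho_j/S_j$, normalized to unit sum. An overbar denotes the mean $\overline X=\sum_j\mu_jX_j$, and we set $S^2=\sum_j\mu_jS_j^2$. The quantities $\mu_j$, $s_j=S_j/S$ and $c_{jk}=K_{jk}\rho_k/S$ depend only on the ratios of the powers. So does the spring matrix
\begin{equation*}
(\Lap X)_j=4s_j\sum_kc_{jk}(X_j-X_k).
\end{equation*}
Since $\mu_js_jc_{jk}$ is symmetric, $\Lap$ is self-adjoint for the scalar product $\langle X,Y\rangle=\sum_j\mu_jX_jY_j$, and
\begin{equation}\label{positive}
\langle X,\Lap X\rangle=2\sum_{j,k}\mu_js_jc_{jk}(X_j-X_k)^2 .
\end{equation}
Its kernel is therefore spanned by $\one=(1,\dots,1)$. When $S\gg\gamma_j$, every relative motion oscillates at a frequency of order $S$, while the common motion stays soft. No symmetry between the resonators is needed for this.

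\subsection{Nonlinear Regime}\label{sec:nl}

To excite the soft motion alone, we step slightly away from the edge and modulate slowly compared with $S$. Choose a reduced damping $\kappa$ and a reduced depth $f$, and set
\begin{equation}\label{rule}
\left\{
\begin{aligned}
\omega_p&=2\bar\gamma/\kappa,\qquad \delta=\omega_p/S,\qquad h=f\delta^4/24,\\
\omega_j^d&=\omega_j+(3+2\lambda\delta^2)S_j,\\
F_j&=\big[\gamma_j-2i(1+\lambda\delta^2)S_j\big]\sqrt{\rho_j},
\end{aligned}
\right.
\end{equation}
with $4\lambda=1-\overline{\gamma^2}/\omega_p^2$. This is the driving rule. Raising all powers in a fixed ratio sends $\delta$ to zero.

Appendix~\ref{app:red} shows that the mean amplitude $q=6\,\overline{u'}/\delta^2$ then decouples from the relative motions. With time in units of $1/\omega_p$, it obeys in the limit
\begin{equation}\label{escape}
\ddot q+\kappa\dot q+q-q^2=f\cos t .
\end{equation}
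This is the escape oscillator studied by Thompson \cite{Thompson}. Neither $N$ nor any mismatch appears in it.

\section{SYNCHRONIZED CHAOS WITHOUT PHASE SLIPS}\label{sec:main}

From the amplitude and phase of carrier $j$ alone we form two calibrated quadratures,
\begin{equation}\label{quad}
q_j=\frac{6}{\delta^2}\Big(\frac{R_j}{\sqrt{\rho_j}}-1\Big),\qquad
p_j=-\frac{12s_j}{\delta^3}\,\theta_j-\frac{\gamma_j}{\omega_p}\,q_j .
\end{equation}
This is a fixed affine change of $(R_j,\theta_j)$.

\textit{Main result.} Fix the array and the ratios of the powers $\rho_j$. Let $\kappa>0$ be small enough and outside a countable set. There are constants $C,d,\delta_0>0$, an integer $n_*$, and an interval $\mathcal I$ of depths
\begin{equation}\label{threshold}
f=\frac{\sinh\pi}{5\pi}\,\kappa+O(\kappa^2),
\end{equation}
such that Eq.~\eqref{env} with the rule \eqref{rule} has the following properties for every $\delta<\delta_0$.

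(i) For each $f\in\mathcal I$ there is a nonempty open set of initial states from which, for all $j,k$ and all $t\geq0$,
\begin{equation}\label{noslip}
|\theta_j(t)-\theta_k(t)|\le C\delta^3 .
\end{equation}
The phases are unwrapped, so no slip ever occurs.

(ii) From the same states, for $t\ge\gamma_0^{-1}\ln(1/\delta)$,
\begin{equation}\label{sync}
|q_j-q_k|\le C\delta^2,\qquad |p_j-p_k|\le C\delta .
\end{equation}

(iii) For $f$ in a subset of $\mathcal I$ of positive Lebesgue measure, this open set contains a strange attractor of the map over $n_*$ modulation periods. It carries an ergodic Sinai-Ruelle-Bowen (SRB) measure, which has a positive Lyapunov exponent and governs the time averages from a set of initial states of positive volume. On the support of this measure each pair $(q_j,p_j)$ ranges over a set of diameter at least $d$.

The proof occupies Appendices~\ref{app:red} to \ref{app:srb}. It also shows that, at fixed $\delta$, the conclusions survive sufficiently small errors in the carrier frequencies and forces.

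Property (iii) means that the chaos is sustained and is not a transient. Since $d$ does not depend on $\delta$, the errors in Eq.~\eqref{sync} become negligible even compared with the aperiodic part of the signals. The agreement between carriers is therefore more than a common response to the modulation. It is also more than boundedness of the phases, because by (ii) the chaotic phase fluctuations of every carrier can be read from any single one. Ref.~\cite{Madiot} compares amplitudes after subtracting their means and dividing by their standard deviations. In that normalization they agree to $O(\delta^2)$.

The result does not rely on the rotating-wave approximation. Suppose $\det K\ne0$ and replace $\Gamma_n$ by $\varepsilon\Gamma_n$. For each small $\delta$ and all sufficiently small $\varepsilon$, properties (i) to (iii) hold for Eq.~\eqref{newton} itself, after a relative adjustment of order $\delta$ of the powers (Appendix~\ref{app:newton}).

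As an example, take two membranes with equal $\beta$, coupling $G$ and mixing angle $\tan2\alpha=2G/(\omega_B^2-\omega_A^2)$. With $\varsigma=\sin^22\alpha$,
\begin{equation}\label{dimer}
K=\frac{3\beta}{8}
\begin{pmatrix}(1-\varsigma/2)/\omega_-&\varsigma/\omega_-\\ \varsigma/\omega_+&(1-\varsigma/2)/\omega_+\end{pmatrix}.
\end{equation}
The calibration of Ref.~\cite{Madiot} gives $\varsigma\approx0.42$, $\gamma_-\approx2\pi\times1.3$~kHz and $\gamma_+\approx2\pi\times2.0$~kHz, and our assumptions on the array are met. The ratio $\rho_+/\rho_-\approx1.35$ equalizes the two Kerr shifts. Each tone then lies about $3S$ above its mode, and the relative motion has a frequency of about $1.7S$.

The statement is asymptotic. It requires the ordering $\gamma_j\ll\omega_p\ll S\ll|\omega_j-\omega_k|$, and we do not compute its thresholds. The chip of Ref.~\cite{Madiot} offers about two decades between the ends of this chain, so we do not claim that it reaches the proven regime at its present quality factor. Moreover, the attractors that we certify are narrow bands, the amplitude excursions have relative size $\delta^2$, and noise is not included.

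\section{COMPLETELY SYNCHRONIZED NORMAL MODES}\label{sec:exact}

We now ask when the errors can vanish altogether. We call a solution of Eq.~\eqref{env} completely synchronized if all its envelopes are constant nonzero multiples of one function. \textit{Completely synchronized chaos exists for some choice of the drive if and only if}
\begin{equation}\label{iff}
\gamma_1=\dots=\gamma_N\quad\text{and}\quad K\rho\propto\one\ \text{ for some }\rho_j>0 .
\end{equation}
If this condition fails, every completely synchronized solution is periodic. If it holds, the rule \eqref{rule} with these powers makes $a_j/\sqrt{\rho_j}-a_k/\sqrt{\rho_k}$ decay exponentially from the whole open set of Sec.~\ref{sec:main}. Both facts are proved in Appendix~\ref{app:exact}.

Within Eq.~\eqref{env}, the unequal modal dampings of Ref.~\cite{Madiot} thus exclude complete synchronization of chaos for every choice of the two tones. Tuning the membranes to $\omega_A=\omega_B$ removes the obstacle. Both modes then have the damping $(\Gamma_A+\Gamma_B)/4$, however different $\Gamma_A$ and $\Gamma_B$ are. Condition \eqref{iff} holds with $\rho_+/\rho_-=(2\omega_--\omega_+)/(2\omega_+-\omega_-)$, provided $\omega_+<2\omega_-$.

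A complementary bound covers large excursions and all initial states. Let $z_j=a_j/F_j$, and suppose that the rows of the matrix $K_{jk}|F_k|^2$ have a common sum $\Sigma$. Define $z_m=\max|m|/\gamma_0$ and
\begin{align*}
\tau&=\tfrac12\max_{j,l}\sum_k|K_{jk}-K_{lk}|\,|F_k|^2,\\
\mathcal D&=\max_{j,l}|\gamma_j-\gamma_l+i(\Delta_j-\Delta_l)| .
\end{align*}
If $2\tau z_m^2<\gamma_0$, every solution satisfies (Appendix~\ref{app:exact})
\begin{equation}\label{global}
\limsup_{t\to\infty}|z_j-z_l|\le\frac{\mathcal D\,z_m}{\gamma_0-2\tau z_m^2}.
\end{equation}
A slip takes $z_j$ and $z_l$ through opposite phases, where $|z_j-z_l|=|z_j|+|z_l|$. At long times it is therefore possible only when both amplitudes dip to this level.

For $\mathcal D=0$ the synchronization is complete and global, and the synchronized motion is that of a single Duffing envelope with Kerr coefficient $\Sigma$. In the case $\tau=0$ all modes feel the same frequency shift, which is the mechanism of Ref.~\cite{Yang}. By Eq.~\eqref{dimer}, two membranes with $\Gamma_A=\Gamma_B$ approach this case when $\varsigma$ lies just above $2\omega_+/(\omega_++2\omega_-)\approx2/3$. Indeed $K_{11}-K_{21}$ and $K_{22}-K_{12}$ are then both negative, so the row sums can be equalized, and $\tau/\Sigma\le|K_{11}-K_{21}|/K_{11}$ is as small as desired. Any given chaotic regime of a single modulated mode, including one with a winding phase, can in this way be placed on both carriers.

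\section{CONCLUSION}\label{sec:end}

We have shown that the phase slips seen in bichromatic chaos are not an unavoidable effect of mismatch. At a collective edge of bistability, the cross-Kerr couplings bind the amplitudes of any number of modes into one soft coordinate. A sinusoidal modulation drives this coordinate to sustained chaos, and every carrier then reproduces both of its quadratures with arbitrarily small relative error and without slips. The synchronization can be made exact precisely when the modal dampings are equal and the Kerr shifts can be balanced. The driving rule involves only quantities obtained in a standard calibration. How far it remains effective outside the asymptotic regime, and in the presence of noise, is a question for simulation and experiment.

\appendix

\section{REDUCTION TO THE COLLECTIVE MODE}\label{app:red}

In Appendices~\ref{app:red} to \ref{app:srb} we set $\omega_p=1$, so that $S=1/\delta$ and $2\bar\gamma=\kappa$. Up to Eq.~\eqref{nf}, $O(\delta^k)$ stands for $\delta^k$ times a polynomial in the state variables, $f$, $\delta$, $\cos t$ and $\sin t$.

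Insert $D_j=-2s_j(1+\lambda\delta^2)/\delta$ and
\begin{equation}\label{scale}
u_j=\frac{\delta^2}{6}X_j-\frac{i\delta^3}{12s_j}V_j
\end{equation}
into Eq.~\eqref{ueq}. We have
\begin{equation*}
\varpi_j=\sum_kc_{jk}\Big(\frac\delta3X_k+\frac{\delta^3}{36}X_k^2\Big)+O(\delta^5)
\end{equation*}
and $\sum_kc_{jk}=s_j$. The real and imaginary parts give
\begin{align*}
\dot X_j={}&-\gamma_jX_j+V_j+O(\delta^2),\\
\dot V_j={}&-\gamma_jV_j-\delta^{-2}(\Lap X)_j-4\lambda s_j^2X_j+s_j^2f\cos t\\
&+\frac{s_j}{3}\sum_kc_{jk}(X_k^2+2X_jX_k)+O(\delta^2).
\end{align*}
Let $\hat\gamma=\mathrm{diag}(\gamma_j)$ and $W=V-\hat\gamma X$. Then
\begin{align*}
\dot X&=W+O(\delta^2),\\
\dot W&=-2\hat\gamma W-\delta^{-2}\Lap X+g(X,t)+O(\delta^2),
\end{align*}
where $g$ is quadratic in $X$, independent of $\delta$, and satisfies
\begin{equation*}
g_j(q\one,t)=-(\gamma_j^2+4\lambda s_j^2)q+s_j^2(q^2+f\cos t).
\end{equation*}
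Since $\overline{s^2}=1$ and $\overline{\gamma^2}+4\lambda=1$, the mean of this vector is $-q+q^2+f\cos t$.

Let $\Pi$ be the orthogonal projection on vectors of zero mean. By Eq.~\eqref{positive}, $\Lap$ is positive definite on them. We can thus use the coordinates $\sigma_0=(q,p)$ and $w_0=(\zeta,\eta)$, where
\begin{gather*}
q=\overline X,\qquad p=\overline W,\\
\zeta=\delta^{-1}\Lap^{1/2}X,\qquad \eta=\Pi(W+\gamma_0X).
\end{gather*}
Conversely,
\begin{equation}\label{inverse}
X=q\one+\delta\Lap^{-1/2}\zeta,\qquad W=p\one+\eta+O(\delta).
\end{equation}
The equations become
\begin{align*}
\dot\sigma_0&=v(\sigma_0,t)+Uw_0+O(\delta),\\
\dot w_0&=(\delta^{-1}J-\Xi)w_0+\Psi(\sigma_0,t)+O(\delta).
\end{align*}
Here $v=(p,\,-\kappa p-q+q^2+f\cos t)$ is the vector field of Eq.~\eqref{escape}, and
\begin{gather*}
Uw_0=(0,-2\overline{\hat\gamma\eta}),\qquad
\Psi=\big(0,\Pi[g(q\one,t)-2p\hat\gamma\one]\big),\\
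J=\begin{pmatrix}0&\Lap^{1/2}\\-\Lap^{1/2}&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\gamma_0&0\\0&2\Pi\hat\gamma-\gamma_0\end{pmatrix}.
\end{gather*}
On pairs of zero-mean vectors, $J$ is skew-adjoint and invertible, and $\Xi$ is self-adjoint with $\Xi\ge\gamma_0$.

The mismatch couples the two blocks at order one, through $U$ and $\Psi$. Both terms are removed by the successive substitutions
\begin{equation}\label{shear}
w=w_0+\delta J^{-1}\Psi(\sigma_0,t),\qquad \sigma=\sigma_0-\delta UJ^{-1}w .
\end{equation}
Each is $2\pi$-periodic in time, has unit Jacobian and has a polynomial inverse. Differentiating gives the exact system
\begin{equation}\label{nf}
\left\{
\begin{aligned}
\dot\sigma&=v(\sigma,t)+\delta\,\mathcal R_1,\\
\dot w&=(\delta^{-1}J-\Xi)w+\delta\,\mathcal R_2,
\end{aligned}
\right.
\end{equation}
with polynomial remainders $\mathcal R_1$ and $\mathcal R_2$.

The propagator $E(t)=\exp[t(\delta^{-1}J-\Xi)]$ does not depend on $f$. Because $J$ is skew-adjoint, $\|E(t)\|\le e^{-\gamma_0t}$ and $\|E(t)^{-1}\|\le e^{\|\Xi\|t}$ for $t\ge0$ and every $\delta$. This has two consequences.

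First, by variation of constants, a solution that stays in a fixed bounded set obeys
\begin{equation}\label{wbound}
|w(t)|\le e^{-\gamma_0t}|w(0)|+C\delta .
\end{equation}

Second, write $w=E(t)\tilde w$. On a fixed time interval and a bounded set, the vector field for $(\sigma,\tilde w)$ differs from $(v,0)$ by at most $C\delta$. The same is true of its derivatives in $(\sigma,\tilde w,f)$ up to third order. Let $\Phi_f$ be the period map of Eq.~\eqref{escape}. Gronwall's inequality, applied to the flow and to its variational equations, shows that the map over a fixed number $n_*$ of periods is
\begin{equation}\label{map}
(\sigma,w)\mapsto\big(\Phi_f^{n_*}(\sigma),\,E(2\pi n_*)w\big)+O(\delta).
\end{equation}
The error is measured in the $C^3$ norm in $(\sigma,w,f)$, on any compact set where $\Phi_f^{n_*}$ is defined.

From here on, the proof of the main result uses only that the remainders are periodic and bounded in $C^3$ on compact sets, and that the flow contracts volume at a constant rate. At fixed $\delta$, sufficiently small changes of $\Delta_j$ and $F_j$ preserve these properties.

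\section{HOMOCLINIC TANGENCY AND RETURN MAP}\label{app:tan}

This appendix concerns Eq.~\eqref{escape} alone. Its two steps are classical \cite{Thompson,PalisTakens}, and we give them in the form needed below.

For $\kappa=f=0$, the saddle $q=1$ has the homoclinic orbit $q_h=1-\frac32\,\mathrm{sech}^2(t/2)$. Put $f=\kappa\varphi$. The splitting of the stable and unstable manifolds is a smooth function proportional to $\kappa[\mathcal M+O(\kappa)]$ \cite[Sec.~4.5]{GH}, where
\begin{align*}
\mathcal M(t_0,\varphi)&=\int_{-\infty}^{\infty}\dot q_h\,[\varphi\cos(t+t_0)-\dot q_h]\,dt\\
&=-\frac{6\pi\varphi}{\sinh\pi}\sin t_0-\frac65 .
\end{align*}
At $t_0=-\pi/2$ and $\varphi=\sinh\pi/(5\pi)$ we have $\mathcal M=\partial_{t_0}\mathcal M=0$, while $\partial_{t_0}^2\mathcal M$ and $\partial_\varphi\mathcal M$ are nonzero. The implicit function theorem gives a smooth curve $f_*(\kappa)$ of the form \eqref{threshold}. On it the manifolds have a quadratic tangency, which unfolds with nonzero speed in $f$.

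The multipliers of the saddle satisfy $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_u\Lambda_s=e^{-2\pi\kappa}<1$. Along the curve, $\ln\Lambda_u=2\pi+O(\kappa)$. The smooth function $-\ln\Lambda_s/\ln\Lambda_u=1+\kappa+O(\kappa^2)$ is therefore strictly increasing for small $\kappa$, and irrational outside a countable set. Fix such a $\kappa$. The saddle is nonresonant at $f_*$, so Sternberg's theorem with parameters applies \cite[Chap.~3]{PalisTakens}. For $f$ near $f_*$ it provides local coordinates, of any prescribed finite smoothness in the state and in $f$, in which $\Phi_f=\mathrm{diag}(\Lambda_u,\Lambda_s)$.

After a rescaling of the axes, some iterate $\Phi_f^{n_0}$ follows the tangent orbit from near $(1,0)$ to near $(0,1)$:
\begin{equation*}
(1+\xi,\xi')\mapsto(\nu+\alpha_1\xi^2+\alpha_2\xi'+H_1,\ 1+H_2).
\end{equation*}
For each $f$ we have placed $(1,0)$ at the preimage of the tip of the fold. Hence $H_1=O(|\xi|^3+|\xi\xi'|+\xi'^2)$ and $H_2=O(|\xi|+|\xi'|)$. The splitting $\nu$ vanishes at $f_*$ and $d\nu/df\neq0$. The coefficient $\alpha_1$ is nonzero because the tangency is quadratic, and $\alpha_2$ is nonzero because the map is invertible.

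Follow this map by $n$ linear steps, and define $P$, $Z$ and $r$ by
\begin{gather*}
\xi=-\frac{\Lambda_u^{-n}P}{\alpha_1},\qquad
\xi'=\Lambda_s^n-\frac{\Lambda_u^{-2n}Z}{10\,\alpha_1\alpha_2},\\
r=\alpha_1\Lambda_u^{2n}\big(\Lambda_u^{-n}-\nu-\alpha_2\Lambda_s^n\big).
\end{gather*}
With $n_*=n_0+n$, substitution shows that $\Phi_f^{n_*}$ reads
\begin{align*}
P&\mapsto r-P^2+Z/10-\alpha_1\Lambda_u^{2n}H_1,\\
Z&\mapsto-10\,\alpha_1\alpha_2\Lambda_u^{2n}\Lambda_s^nH_2 .
\end{align*}
For bounded $(P,Z,r)$, both remainders are of order $\Lambda_u^{-n}+(\Lambda_u\Lambda_s)^n$, and so are their derivatives in $P$ and $Z$. Moreover $dr/d\nu=-\alpha_1\Lambda_u^{2n}[1+o(1)]$, so $r$ can replace $f$ as the parameter. Each derivative in $r$ multiplies the bound by at most $O(n\Lambda_u^{-2n})$. As $n\to\infty$, the return map therefore converges in $C^3$, jointly in $(P,Z,r)$, to
\begin{equation}\label{limit}
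(P,Z)\mapsto(r-P^2+Z/10,\ 0).
\end{equation}

\section{STRANGE ATTRACTOR AND SYNCHRONIZATION BOUNDS}\label{app:srb}

We use the following theorem of Wang and Young \cite{WY08}, also presented in Ref.~\cite[Sec.~3.2]{LinYoung}. Let $\mathcal B$ be the product of an interval $I$ and a closed unit ball of any dimension. Let $\psi_r:\mathcal B\to\mathrm{int}\,I$ be a $C^3$ family with three properties at some $r^*$.

(a) The interval map $\psi_{r^*}(\cdot,0)$ is a Misiurewicz map. It suffices that it have negative Schwarzian derivative, nondegenerate critical points, only repelling cycles, and postcritical orbits bounded away from the critical set.

(b) As $r$ varies, each critical value moves at a different speed from the point that keeps the itinerary it had at $r^*$.

(c) At each critical point, the derivative of $\psi_{r^*}$ in some direction of the ball is nonzero.

Then there is $b>0$ with the following property. Let $T_r$ be a family of embeddings of $\mathcal B$ into itself that lies within $b$ of $(\psi_r,0)$ in $C^3$, jointly in the state and in $r$. Suppose that $|\det DT_r|$ varies over $\mathcal B$ by a factor of at most 2. Then $T_r$ has an SRB measure for a set of $r$ of positive Lebesgue measure. Such a measure has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

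\textit{The limit family.} Take $\psi_r=r-P^2+Z/10$, $I=[-1.7,1.7]$ and the ball $Z^2+|w|^2\le1$. Let $r$ range over a short interval around the root $r^*\approx1.544$ of $r^3-2r^2+2r-2$. The image of $\psi_r$ lies in $[r-2.99,r+0.1]\subset\mathrm{int}\,I$. The only fixed point of $r-P^2$ in $I$ is $P_*=(\sqrt{1+4r}-1)/2\approx0.84$, and it is repelling. At $r^*$ the critical orbit is $0\mapsto r^*\mapsto-P_*\mapsto P_*$. A nonrepelling cycle of a real quadratic map would attract the critical point, so none exists and (a) holds. Property (b) follows from
\begin{equation*}
\frac{d}{dr}\big(r-r^2+P_*\big)=1-2r+\frac1{1+2P_*}<0,
\end{equation*}
and (c) follows from $\partial_Z\psi_r=1/10$. Fix the resulting $b$, which we may decrease.

\textit{The full map.} Choose $n$ so large that the planar return map is within $b/3$ of \eqref{limit} and that $e^{-2\pi\gamma_0n_*}<b/3$. The second condition is the one that handles the $2N-2$ relative variables: their weak damping accumulates during the long passage near the saddle. This choice fixes $n_*$, the interval $\mathcal I$ and the chart $(P,Z)$, independently of $\delta$.

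Let $T_r$ be the map of Eq.~\eqref{nf} over $n_*$ periods, in the coordinates $(P,Z,w)$. By Eq.~\eqref{map}, for small $\delta$ it lies within $b$ of $(\psi_r,0)$ and sends $\mathcal B$ into its interior. It is an embedding because it comes from a flow. Equation~\eqref{env} has the constant divergence $-2\sum_j\gamma_j$, and all our changes of variables have constant Jacobian except the linearizing chart. That chart is used on a region that shrinks to a point as $n$ grows. The determinant condition thus holds if $n$ was chosen large enough.

The theorem now gives an SRB measure for a set of $f\in\mathcal I$ of positive measure. Since $DT_r$ is within $b$ of a matrix of rank one, it contracts all two-dimensional areas, and all exponents but the largest are negative. An SRB measure without zero exponents has an ergodic SRB component, whose basin has positive volume \cite{PughShub,Young}.

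\textit{Proof of (i) and (ii).} Solutions that start in the interior of $\mathcal B$ return to it every $n_*$ periods. They therefore stay in a bounded set independent of $\delta$, on which $X$ and $V$ are bounded. Equation~\eqref{scale} gives $|u_j|=O(\delta^2)$ and $\theta_j=\arg(1+u_j)=O(\delta^3)$ at all times, which proves (i). It also gives
\begin{equation*}
q_j=X_j+O(\delta^4),\qquad p_j=W_j+O(\delta^2).
\end{equation*}
For $t\ge\gamma_0^{-1}\ln(1/\delta)$, Eqs.~\eqref{wbound} and \eqref{shear} show that $\zeta$ and $\eta$ are $O(\delta)$. By Eq.~\eqref{inverse},
\begin{equation}\label{common}
q_j=q+O(\delta^2),\qquad p_j=p+O(\delta),
\end{equation}
which proves (ii). During each return, $q$ travels at bounded speed from near $1$ to near $-1/2$ and back. Its standard deviation over time is thus bounded below independently of $\delta$, and the normalized amplitudes also agree to $O(\delta^2)$.

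\textit{Size of the chaotic part.} The support of the measure is compact and invariant, and $|(Z,w)|\le b$ on it. Suppose that its extent in $P$ were at most $0.01$. Each of its points would satisfy
\begin{equation*}
|P-P_*|\,(P+1+P_*)=|r-P^2-P|\le0.01+2b .
\end{equation*}
Since $P+1+P_*>0.13$ on $I$, this forces $|P-P_*|<0.1$ for small $b$.

Consider two full orbits in this strip. Let $d_1$ and $d_2$ be the suprema of their distances in $P$ and in $(Z,w)$. As $|2P|>1.4$ in the strip,
\begin{equation*}
d_2\le b(d_1+d_2),\qquad d_1\ge(1.4-b)d_1-(0.1+b)d_2 ,
\end{equation*}
so $d_1=d_2=0$. The support would be a single point, which is impossible for an SRB measure. Its extent in $P$ therefore exceeds $0.01$. The chart $(P,Z)$ does not depend on $\delta$, and $(q_j,p_j)=\sigma+O(\delta)$ on the support by Eqs.~\eqref{shear} and \eqref{common}. This gives the constant $d$ and completes (iii).

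\section{UNAVERAGED EQUATIONS OF MOTION}\label{app:newton}

With dampings $\varepsilon\Gamma_n$ and fixed $\kappa$ and $\delta$, the quantities $\omega_p$, $S_j$ and $\rho_j$ are proportional to $\varepsilon$. In the variables $t'=\omega_pt$ and $\hat a_j=a_j/\sqrt\varepsilon$, Eq.~\eqref{env} does not depend on $\varepsilon$.

We first make the force periodic. Keep $\omega_p$ fixed and regard the carriers in Eq.~\eqref{rule} as functions of $(S_1,\dots,S_N)$, which is possible because $K$ is invertible. Their Jacobian matrix is three times the identity up to $O(\delta^2)$. By the inverse function theorem, a change of order $\omega_p$ in the $S_j$ moves every carrier to the nearest multiple of $\omega_p$. This is a relative change of order $\delta$ in the powers. It shifts $2\bar\gamma/\omega_p$ by $O(\delta)$, which is absorbed in $\mathcal R_1$. The other estimates of Appendix~\ref{app:red} are uniform for nearby power ratios.

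The variables \eqref{defa} obey exactly
\begin{equation*}
\dot a_j=\frac{i}{\omega_j^d}\,e^{i\omega_j^dt}\big[\ddot y_j+(\omega_j^d)^2y_j\big].
\end{equation*}
Inserting Eq.~\eqref{newton} gives
\begin{equation*}
\frac{d\hat a}{dt'}=Y_0+\sum_{k\ge1}Y_k\,e^{i\Omega_kt'/\varepsilon}+O(\varepsilon),
\end{equation*}
where $Y_0$ is the vector field of Eq.~\eqref{env}. The sum is finite, and the $Y_k$ are polynomials in $\hat a$, its conjugate, $f$ and $\cos t'$. The absence of internal resonances keeps every $|\Omega_k|$ bounded away from zero.

Now apply the averaging substitution \cite{SVM}
\begin{equation*}
\hat a\mapsto\hat a-\varepsilon\sum_{k\ge1}\frac{Y_k}{i\Omega_k}e^{i\Omega_kt'/\varepsilon}.
\end{equation*}
It is $2\pi$-periodic in $t'$, and it leaves the vector field $Y_0+O(\varepsilon)$, with the error bounded in $C^3$ in $(\hat a,f)$ on compact sets. At fixed $\delta$ and for small $\varepsilon$, this error is absorbed in the remainders of Eq.~\eqref{nf}. The substitution itself is $O(\varepsilon)$-close to the identity, so it does not affect the bounds \eqref{noslip} and \eqref{sync}. Its Jacobian is $1+O(\varepsilon)$, and Eq.~\eqref{newton} has constant divergence, so the determinant condition still holds. Appendix~\ref{app:srb} then applies unchanged.

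\section{CONDITIONS FOR COMPLETE SYNCHRONIZATION}\label{app:exact}

\textit{Necessity of Eq.~\eqref{iff}.} Let $a_j=b_jz(t)$ with constants $b_j\ne0$. For every $j$,
\begin{equation*}
\dot z=-(\gamma_j+i\Delta_j+i\Sigma_j|z|^2)z+\phi_jm(t),
\end{equation*}
where $\Sigma_j=\sum_kK_{jk}|b_k|^2$ and $\phi_j=F_j/b_j$. If Eq.~\eqref{iff} fails, then $(\gamma_j,\Sigma_j)\ne(\gamma_l,\Sigma_l)$ for some pair. Subtracting their equations, and marking differences by primes, gives
\begin{equation}\label{alg}
(\gamma'+i\Delta'+i\Sigma'|z|^2)z=\phi'm(t).
\end{equation}
The squared modulus of the left side is a nonconstant polynomial in $|z|^2$, of degree at most three.

Sample $z$ once per modulation period, at a phase where $m\ne0$. If $\phi'\ne0$, then $|z|$ takes at most three values, and each determines $z$ through Eq.~\eqref{alg}. If $\phi'=0$, then $|z|$ is constant by continuity, whence $\gamma_j|z|^2=m\,\mathrm{Re}(\phi_jz^*)$. The samples then lie on both a circle and a line. In either case they form a finite set. The period map is injective, so the solution is periodic.

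\textit{Sufficiency.} If all $\gamma_j$ are equal and all $s_j=1$, the subspace $u_1=\dots=u_N$ is invariant under Eq.~\eqref{ueq}. In this case $U=0$ and $\Psi=0$, so the subspace is $w=0$. Hence $\mathcal R_2$ vanishes at $w=0$, and $|\mathcal R_2|\le C|w|$ on the bounded set of Appendix~\ref{app:srb}. In the units $\omega_p=1$, Eq.~\eqref{nf} gives
\begin{equation*}
|w(t)|\le|w(0)|\,e^{-(\gamma_0-C\delta)t}.
\end{equation*}
For small $\delta$, the strange attractor thus lies in the synchronized subspace, and all solutions from $\mathcal B$ approach that subspace exponentially.

\textit{Proof of Eq.~\eqref{global}.} From $d|z_j|/dt\le-\gamma_0|z_j|+|m|$ we get $|z_j|\le z_m'$ after a finite time, for any $z_m'>z_m$. Let $\ell=\max_{j,l}|z_j-z_l|$. The numbers $|z_k|^2$ then lie in an interval of length at most $2z_m'\ell$. Since the row sums are equal, we may subtract the midpoint of that interval from each $|z_k|^2$, which gives
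\begin{equation*}
\Big|\sum_k(K_{jk}-K_{lk})|F_k|^2|z_k|^2\Big|\le2\tau z_m'\ell .
\end{equation*}
Write $\vartheta_j=\Delta_j+\sum_kK_{jk}|F_k|^2|z_k|^2$. Then
\begin{align*}
\frac{d}{dt}(z_j-z_l)={}&-(\gamma_j+i\vartheta_j)(z_j-z_l)\\
&-\big[\gamma_j-\gamma_l+i(\vartheta_j-\vartheta_l)\big]z_l .
\end{align*}
The upper right derivative of $\ell$ is therefore at most $-(\gamma_0-2\tau z_m'^2)\ell+\mathcal Dz_m'$. Integrating and letting $z_m'\to z_m$ yields Eq.~\eqref{global}.

\end{document}
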